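\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Zero-cycles]{Zero-cycles on geometrically rational surfaces
(A short proof of two theorems of Colliot-Th\'el\`ene)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\it R\'esum\'e.}
Pour une surface g\'eom\'etriquement rationnelle en caract\'eristique nulle,
Colliot-Th\'el\`ene a born\'e (a) le degr\'e des points ferm\'es n\'ecessaires
pour former un z\'ero-cycle de degr\'e $1$, et (b) en pr\'esence d'un point
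rationnel, le degr\'e \`a partir duquel toute classe de z\'ero-cycles est
effective. Nous d\'eduisons ces deux th\'eor\`emes d'une seule proposition sur
les fibr\'es vectoriels. Le point rationnel devient inutile dans (b).

\medskip

{\it Summary.}
For a geometrically rational surface in characteristic zero,
Colliot-Th\'el\`ene bounded (a) the degrees of the closed points needed to form
a zero-cycle of degree $1$, and (b) in the presence of a rational point, the
degree from which every zero-cycle class is effective. We deduce both theorems
from one proposition on vector bundles, an extension to arbitrary rank of an
argument of Voisin. It uses no general position, treats all degrees of del
Pezzo surfaces together, and also covers conic bundles. The rational point is
no longer needed in (b).

\section{Introduction}

Let $k$ be a field of characteristic zero. A surface over $k$ will always be
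smooth, projective and geometrically connected. A zero-cycle on a surface $X$ is
a finite sum $\sum n_PP$ of closed points with integer coefficients, and its
degree is $\sum n_P[k(P):k]$. We write $CH_0(X)$ for the group of zero-cycles
modulo rational equivalence. We call a class \emph{effective} if it has a
representative with all $n_P\ge0$, and we write $z\ge z'$ when the class of
$z-z'$ is effective.

On a curve of genus $g$, every class of degree at least $g$ is effective. So if
the curve has a zero-cycle of degree $1$, it has one made of points of degree at
most $g+1$. Colliot-Th\'el\`ene \cite{CT} found analogues of these two facts for
geometrically rational surfaces. We prove them in the following form, where
$K_X$ is the canonical class.

\medskip

{\bf Theorem A} (Theorem \ref{thmA}).
{\it Let $X$ be a geometrically rational surface over $k$ with a zero-cycle of
degree $1$. Then the degrees of the closed points of $X$ of degree at most
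$$N(X)=\max\bigl(10,\lfloor 4-(K_X.K_X)/2\rfloor\bigr)$$
have greatest common divisor $1$.}

\medskip

{\bf Theorem B} (Theorem \ref{thmB}).
{\it Let $X$ be a geometrically rational surface over $k$. Every class in
$CH_0(X)$ of degree at least
$$M(X)=\max\bigl(27,\lfloor 3-(K_X.K_X)/2\rfloor\bigr)$$
is effective. If $X$ has a rational point, the closed points of degree at most
$M(X)$ generate $CH_0(X)$.}

\medskip

Theorem A is Th\'eor\`eme A of \cite{CT}. Theorem B contains Th\'eor\`eme B of
\cite{CT}, which assumes a rational point throughout and has $904$ in place of
$27$. Remark \ref{fifteen} lowers this constant further, to $15$.

The method of \cite{CT} goes back to Coray \cite{C1}. One puts a zero-cycle on a
curve in some $|-nK_X|$ and lowers its degree by Riemann--Roch on the curve. In
\cite{CT} the curve is made smooth by means of Bertini theorems, large fields
and Koll\'ar's results on $R$-equivalence. Del Pezzo surfaces of degrees $3$,
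$2$ and $1$ are treated one at a time. Those of higher degree are covered by
classical results, among them \cite{C2}. Conic bundles are covered by a theorem
of Colliot-Th\'el\`ene and Coray \cite{CTC}, which Salberger \cite{S} reproved
by another method.

The closest earlier work is Voisin's \cite{V1}. She attaches a rank $2$ bundle
to a zero-cycle by the Serre construction, and moves the cycle by changing the
section until it contains a prescribed smaller cycle. She works with generic
points of Hilbert schemes and then specializes. On del Pezzo surfaces of degrees
$3$, $2$ and $1$ she obtains effectivity from degree $18$, $13$ and $15$
respectively, with no rational point assumed. A bound for all del Pezzo surfaces
is in \cite{V2}. She also shows that a cubic surface with a zero-cycle of degree
$1$ has a point of degree $1$ or $4$, and Alexeev and Schreieder \cite{AS} have
since shown that it has a rational point. We use none of these results, and we
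do not aim at the best constant for each family.

We take from Coray the descent on the degree, and from Voisin the idea of moving
a cycle inside a vector bundle. Two changes shorten the proof.

(1) We pass to a minimal surface first, and we allow the sections to degenerate
along curves. On a minimal surface such a degeneration gives the desired
inequality at once, by a computation of Chern classes. So nothing has to be in
general position, the ground field never changes, and conic bundles fall under
the same argument.

(2) We use bundles of arbitrary rank. This form of the Serre construction is
classical (see for instance \cite{T}). With $m$ sections, passing through a
closed point of degree $s\ge m$ is a linear problem with $m$ times as many
unknowns as for one section. This gain reaches the constant $10$ of Theorem A
for all del Pezzo surfaces of Picard rank one at the same time.

\medskip

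In \S\ref{tool} we prove the proposition on vector bundles. In \S\ref{dp} we
apply it to del Pezzo surfaces of Picard rank one, and in \S\ref{conic} to conic
bundles. In \S\ref{all} we deduce Theorems A and B. We use Riemann--Roch, Serre
duality, Kodaira vanishing, basic intersection theory \cite{F} and, as in
\cite{CT}, the description of minimal surfaces (Theorem \ref{minimal}).

\section{Vector bundles and subtraction of a closed point}\label{tool}

\subsection{Preliminaries}

Let $X$ be a surface and $K$ a canonical divisor. For divisors $D,D'$ we write
$D\cdot D'\in CH_0(X)$ for the intersection class and $(D.D')$ for its degree.
A coherent sheaf $T$ of finite length has an associated effective zero-cycle
$[T]$. For a finite subscheme $Z$ we put $[Z]=[\cO_Z]$. Every effective
zero-cycle is of this form, since the local rings of $X$ at closed points have
ideals of every finite colength.

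A torsion-free sheaf of rank $1$ is isomorphic to some $\cI_Z(D)$ with $Z$
finite. Chern classes are taken in the Chow ring. By \cite[Example 15.3.1]{F} and
the Whitney formula,
\begin{equation}\label{chern}
c(T)=1-[T],\qquad c(\cI_Z(D))=1+D+[Z].
\end{equation}

\begin{lemma}\label{large}
Let $x$ be a closed point of $X$ and $z\in CH_0(X)$. Then $z+jx$ is effective
for all large integers $j$.
\end{lemma}

\begin{proof}
It is enough to treat $z=-P$, with $P$ a closed point. Some integral curve on
$X$ contains $x$ and $P$ (apply \cite[\S6, Lemma]{Mu} over $\bar k$ and take the
image in $X$). Choose points $x'$ and $P'$ above them on its normalization. By
Riemann--Roch, $bx'-P'$ is linearly equivalent to an effective divisor for $b$
large. Pushing forward gives $jx\ge j'P\ge P$ for some integers $j,j'\ge1$.
\end{proof}

\subsection{The subtraction}

Let $x$ be a closed point, $a\ge1$ an integer and $L$ a divisor. Consider the
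following condition.

\begin{quote}
$(*)$ Whenever $L$ is linearly equivalent to a sum $D_1+\dots+D_r$ of $r\ge2$
nonzero effective divisors, one has $\sum_{i<j}D_i\cdot D_j\ge ax$.
\end{quote}

\begin{prop}\label{key}
Let $X$ be a surface with $H^1(X,\cO_X)=0$. Let $x$ be a closed point of degree
$s$, and let $a$ and $L$ satisfy $(*)$. Let $z$ be an effective zero-cycle, and
put
$$m=\deg z-h^0(K+L),\qquad w=h^0(L)-h^0(K+L).$$
If $m\ge1$ and
\begin{equation}\label{count}
\min(m,s)\,w>(m+1)\,as,
\end{equation}
then $z\ge ax$.
\end{prop}

\begin{proof}
Write $z=[Z]$ with $Z$ a finite subscheme. Inequality \eqref{count} gives
$w>m+1$, so
$$h^0(\cI_Z(L))\ge h^0(L)-\deg z=w-m\ge2.$$
In particular $h^0(L)\ge2$, and hence $h^0(-L)=0$.

\smallskip
\emph{Step 1: the bundle.}
By Serre duality, $\Ext^1(\cI_Z(L),\cO_X)$ is dual to $H^1(X,\cI_Z(K+L))$, which
has dimension at least $\deg z-h^0(K+L)=m$. Choose $m$ linearly independent
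classes. They define an extension
$$0\to\cO_X^m\to E\to\cI_Z(L)\to0,$$
with $E$ torsion-free of rank $m+1$, $c_1(E)=L$ and $c_2(E)=z$. As the classes
are independent and $h^0(-L)=0$, we have $\Hom(E,\cO_X)=0$. As $H^1(X,\cO_X)=0$,
all sections of $\cI_Z(L)$ lift to $E$. Thus $h^0(E)\ge w$, and the global
sections of $E$ span its generic fibre.

Let $F$ be the double dual of $E$. It is a vector bundle, and $F/E$ has finite
length. Again $c_1(F)=L$, $\Hom(F,\cO_X)=0$, $h^0(F)\ge w$, and the global
sections of $F$ span its generic fibre. By \eqref{chern} we have
$z=c_2(F)+[F/E]$. So it suffices to prove that $c_2(F)\ge ax$.

\smallskip
\emph{Step 2: the sections.}
Choose a finite subscheme $W$ with $[W]=ax$, and let $R$ be its local ring. Put
$\mu=\min(m,s)$. Choose $\varepsilon_1,\dots,\varepsilon_\mu\in R$ whose images
in $k(x)$ are linearly independent over $k$. The space $H^0(X,F)^\mu$ has
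dimension at least $\mu w$ over $k$, while $F|_W$ has dimension $(m+1)as$. By
\eqref{count}, there are sections $v_1,\dots,v_\mu$ of $F$, not all zero, with
\begin{equation}\label{relation}
\textstyle\sum_i\varepsilon_i\,v_i|_W=0 .
\end{equation}
Since $\mu\le m$, we can choose global sections $u_1,\dots,u_{m+1}$ which form a
basis of the generic fibre of $F$, in such a way that every $v_i$ lies in the
$k(X)$-span of $u_1,\dots,u_m$.

Let $F_j\subset F$ be the subsheaf of local sections lying in the $k(X)$-span of
$u_1,\dots,u_j$. The quotient $F_j/F_{j-1}$ is torsion-free of rank $1$ and has
the nonzero section $u_j$. So it is isomorphic to $\cI_{Z_j}(D_j)$ with $D_j$
effective, possibly zero. We get
$$L\sim\sum_jD_j,\qquad c_2(F)=\sum_j[Z_j]+\sum_{i<j}D_i\cdot D_j.$$
We have $D_{m+1}\ne0$ because $\Hom(F,\cO_X)=0$. If another $D_j$ is nonzero,
then $(*)$ gives $c_2(F)\ge ax$, and we are done.

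\smallskip
\emph{Step 3: the case $D_1=\dots=D_m=0$.}
For $j\le m$ the ideal $\cI_{Z_j}$ has a nonzero global section. So it equals
$\cO_X$ and is generated by that section. Therefore $F_m$ is free with basis
$u_1,\dots,u_m$. The $v_i$ are global sections of $F_m$, so
$v_i=\sum_{j\le m}c_{ij}u_j$ with constants $c_{ij}\in k$, not all zero. Now
\eqref{relation} reads
$$\sum_{j\le m}\Bigl(\sum_ic_{ij}\varepsilon_i\Bigr)u_j|_W=0.$$
By the choice of the $\varepsilon_i$, at least one of the coefficients is a unit
of $R$. Hence $\omega=u_1\wedge\dots\wedge u_m$ vanishes on $W$.

The map $F\to\det F\simeq\cO_X(L)$ given by $u\mapsto\omega\wedge u$ has kernel
$F_m$. Its image is $\cJ(L)$, where $\cJ$ is the ideal of the zero scheme $Y$ of
$\omega$. Since $c_1(F/F_m)=L$, the scheme $Y$ contains no curve. Thus $Y$ is
finite and contains $W$, and $c_2(F)=[Y]\ge ax$ by \eqref{chern}.
\end{proof}

\section{Del Pezzo surfaces of Picard rank one}\label{dp}

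In this section $X$ is a surface with $-K$ ample and $\Pic X\simeq\Z$. Put
$\delta=(K.K)$, so that $1\le\delta\le9$. Kodaira vanishing and Riemann--Roch
give $H^1(X,\cO_X)=0$ and
\begin{equation}\label{rr}
h^0(-nK)=1+\delta n(n+1)/2\qquad(n\ge0).
\end{equation}

\subsection{Lowering the degree}

\begin{lemma}\label{point}
There is a closed point $x$ of degree $s\le\delta$ such that $(*)$ holds for
$L=-nK$ whenever $1\le a\le n-1$.
\end{lemma}

\begin{proof}
Let $A$ be the ample generator of $\Pic X$, and write $-K\sim qA$.
Riemann--Roch gives $h^0(A)\ge2$. Every nonzero effective divisor is linearly
equivalent to a positive multiple of $A$, so all members of $|A|$ are integral.
Two distinct members therefore meet in a finite scheme, of degree $(A.A)$
between $1$ and $\delta$. Let $x$ be one of its points. Then $A\cdot A\ge x$.

If $-nK\sim D_1+\dots+D_r$ as in $(*)$, with $D_i\sim n_iA$, then
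$$\sum_{i<j}n_in_j\ge n_1(nq-n_1)\ge nq-1\ge a .$$
Hence $\sum_{i<j}D_i\cdot D_j\ge a\,A\cdot A\ge ax$.
\end{proof}

Fix such a point $x$, of degree $s$.

\begin{prop}\label{descent}
Let $z\in CH_0(X)$. Suppose that $z+x$ is effective, of degree $d\ge11$. Then
$z$ is effective, except possibly when $(d,s)$ is $(11,9)$ or $(12,2)$, or when
$s=1$ and $d\le27$.
\end{prop}

\begin{proof}
Write
$$d=\delta n(n-1)/2+t,\qquad n\ge1,\quad 0\le t<n\delta .$$
Since $d\ge11$ and $\delta\le 9$, we have $n\ge2$, and $n\ge3$ if $t\le1$. We
apply Proposition~\ref{key} to $L=-nK$ and the effective class $z+ax$, for a
suitable $a$ with $1\le a\le n-1$. Its conclusion is that $z$ is effective. By
\eqref{rr},
$$w=n\delta,\qquad m=t-1+(a-1)s .$$
It remains to choose $a$ so that $m\ge1$ and \eqref{count} holds.

\smallskip
\emph{Case $t\ge2$.} Take $a=1$, so $m=t-1$. If $m\ge s$, then \eqref{count}
reads $n\delta>t$, which is true. If $m<s$, it reads $mn\delta>(m+1)s$. Now
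$mn\delta\ge2m\delta\ge(m+1)s$, with equality throughout only if $n=2$, $m=1$
and $s=\delta$. In that case $d=\delta+2$, so $(d,s)=(11,9)$.

\smallskip
\emph{Case $t=1$.} Take $a=2$, so $m=s$, and \eqref{count} reads $n\delta>2s+2$.
This holds as soon as $(n-2)\delta>2$. The remaining pairs
$(n,\delta)=(3,1),(3,2),(4,1)$ give $d=4,7,7$, and so do not occur.

\smallskip
\emph{Case $t=0$, $s\ge2$.} Take $a=2$, so $m=s-1$, and \eqref{count} reads
$(s-1)n\delta>2s^2$. If $s<\delta$, the left side is at least $3(s^2-1)>2s^2$.
If $s=\delta$, the inequality fails only for $(n,\delta)=(3,2),(3,3),(4,2)$,
where $d=6,9,12$. This leaves $(d,s)=(12,2)$.

\smallskip
\emph{Case $t=0$, $s=1$.} Take $a=3$, so $m=1$. We need $n\ge4$, and
\eqref{count} reads $n\delta>6$. If $n=3$, then $d=3\delta\le27$. If $n\ge4$ and
$n\delta\le6$, then $\delta=1$ and $d\le15$.
\end{proof}

\subsection{Surfaces with a zero-cycle of degree $1$}

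\begin{thm}\label{dpA}
If $X$ has a zero-cycle of degree $1$, then it has effective zero-cycles of two
coprime degrees, both at most $10$.
\end{thm}

\begin{proof}
Let $z_0$ have degree $1$. If $s=1$ or $z_0$ is effective, $X$ has a rational
point and there is nothing to prove. Otherwise, by Lemma \ref{large}, there is a
least $j\ge1$ such that $z_0+jx$ is effective, and $z=z_0+(j-1)x$ is not
effective. The degree $d=1+js$ of $z+x$ is congruent to $1$ modulo $s$, so
$(d,s)$ is neither $(11,9)$ nor $(12,2)$. By Proposition~\ref{descent},
$d\le10$. The degrees $s$ and $d$ answer the question.
\end{proof}

\subsection{Zero-cycles of large degree}

\begin{thm}\label{dpB}
Every class $z\in CH_0(X)$ of degree at least $27$ is effective.
\end{thm}

\begin{proof}
By Lemma \ref{large}, $z+jx$ is effective for $j$ large. For $j\ge1$ this class
has degree at least $28$, so Proposition \ref{descent} lets us replace $j$ by
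$j-1$.
\end{proof}

\begin{rmk}\label{fifteen}
One may replace $27$ by $15$ here, and hence in Theorem B. Indeed, for $d\ge16$
the only case left open in the proof of Proposition \ref{descent} is $t=0$,
$s=1$, $n=3$, $\delta\ge6$. There \eqref{count} holds with $a=3$, and only $(*)$
is missing. The proof of Lemma \ref{point} gives
$\sum_{i<j}D_i\cdot D_j\ge(3q-1)\,A\cdot A$, which suffices if $q\ge2$. If
$q=1$, then $h^0(A)=\delta+1\ge4$. So two distinct members of $|A|$ contain a
given subscheme of length $2$ at $x$. Then $A\cdot A\ge2x$, which again
suffices.
\end{rmk}

\section{Conic bundle surfaces}\label{conic}

Over the projective line, the bound below is that of \cite{CTC}; see also
\cite{S}. We derive it from the case $m=a=1$ of Proposition \ref{key}.

\begin{thm}\label{cb}
Let $X$ be a geometrically rational surface and $f:X\to C$ a morphism onto a
smooth projective geometrically connected curve of genus $0$, all of whose
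fibres are integral plane conics. Then every class $z\in CH_0(X)$ of degree
$$y\ge\max\bigl(0,\lfloor3-(K.K)/2\rfloor\bigr)$$
is effective.
\end{thm}

\begin{proof}
Suppose first that $f$ has a section. Each closed fibre is then an integral
conic with a smooth rational point, hence a projective line over its field of
definition. So $z$ is represented by a cycle on the section. This is a curve of
genus $0$ and $y\ge0$, so $z$ is effective.

Suppose now that $f$ has no section. Let $\Phi$ be the fibre over a closed point
of $C$ of least degree. That point generates $\Pic C$. So every nonzero
effective divisor contained in fibres is linearly equivalent to a positive
multiple of $\Phi$. We have $\Phi\cdot\Phi=0$. By adjunction, $-K\cdot\Phi$ is
the class of a line section of the conic $\Phi$. Choose a closed point $x$ of
such a section, and let $s$ be its degree. Then $-K\cdot\Phi\ge x$.

For any divisor $B$ on $C$, the divisor $L=-K+f^*B$ satisfies $(*)$ with $a=1$.
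Indeed, $L$ has degree $2$ on the generic fibre, and every horizontal curve has
degree at least $2$ over $C$. So in a decomposition $L\sim D_1+\dots+D_r$ as in
$(*)$, exactly one term, say $D_1$, has a horizontal component. Then
$D_2+\dots+D_r\sim b\Phi$ with $b\ge1$, and
$$\sum_{i<j}D_i\cdot D_j=b\,(-K\cdot\Phi)\ge x .$$

By Lemma \ref{large} and descending induction, we may assume that $z+x$ is
effective. Let $d=y+s\ge1$ be its degree. Take $B=f_*(z+x)+K_C$, which has
degree $d-2\ge-1$. Then
$$h^0(K+L)=h^0(C,B)=d-1,$$
so $m=1$. We have $h^2(L)=h^0(K-L)=0$, as $K-L$ has negative degree on the
generic fibre. Riemann--Roch therefore gives
$$h^0(L)\ge1+\tfrac12(L.L-K)=1+(K.K)+3(d-2).$$
The hypothesis on $y$ implies $(K.K)+2y>4$. Hence
$$w\ge(K.K)+2d-4=\bigl((K.K)+2y-4\bigr)+2s>2s .$$
This is \eqref{count}, and Proposition \ref{key} gives $z+x\ge x$.
\end{proof}

\section{Geometrically rational surfaces}\label{all}

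We use the theorem of Enriques, Manin, Iskovskikh and Mori in the following
form; see \cite[Theorem 1]{I}, \cite[Chapter 2]{Mo} or \cite[\S III.2]{K}.

\begin{thm}\label{minimal}
Every geometrically rational surface $X$ over $k$ is obtained, by successively
blowing up closed points, from a surface $X_0$ of one of two kinds:

{\rm(i)} $-K_{X_0}$ is ample and $\Pic X_0\simeq\Z$;

{\rm(ii)} $X_0$ has a morphism onto a smooth projective geometrically connected
curve of genus $0$, all of whose fibres are integral plane conics.
\end{thm}

Push-forward gives a degree-preserving isomorphism $CH_0(X)\simeq CH_0(X_0)$
\cite[\S6.7]{F}. It identifies the effective classes on the two surfaces,
because each closed point of $X_0$ lifts to a point of $X$ with the same residue
field. Moreover $(K_X.K_X)\le(K_{X_0}.K_{X_0})$, so $N(X)\ge N(X_0)$ and
$M(X)\ge M(X_0)$. In the two proofs below we may therefore assume that $X=X_0$.

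\begin{thm}\label{thmA}
Let $X$ be a geometrically rational surface over $k$ with a zero-cycle of degree
$1$. Then the degrees of the closed points of degree at most
$N(X)=\max(10,\lfloor4-(K_X.K_X)/2\rfloor)$ have greatest common divisor $1$.
\end{thm}

\begin{proof}
It suffices to find effective zero-cycles of two coprime degrees, both at most
$N(X)$, and to take the points of their supports. In case (i) this is
Theorem~\ref{dpA}. In case (ii), put $y=\max(0,\lfloor3-(K_X.K_X)/2\rfloor)$.
There are zero-cycles of degrees $y$ and $y+1$. Their classes are effective by
Theorem \ref{cb}, and $y+1\le N(X)$.
\end{proof}

\begin{thm}\label{thmB}
Let $X$ be a geometrically rational surface over $k$. Every class in $CH_0(X)$
of degree at least $M(X)=\max(27,\lfloor3-(K_X.K_X)/2\rfloor)$ is effective. If
$X$ has a rational point, the closed points of degree at most $M(X)$ generate
$CH_0(X)$.
\end{thm}

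\begin{proof}
The first assertion follows from Theorem \ref{dpB} in case (i) and from
Theorem~\ref{cb} in case (ii). If $Q$ is a rational point and $z$ is any class,
then $z+(M(X)-\deg z)Q$ is effective of degree $M(X)$. This gives the second
assertion.
\end{proof}

\end{document}
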